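\documentclass[aps,prd,amsmath,amssymb,twocolumn,nofootinbib]{revtex4-1}

\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{A finite nonlocal Higgs model with exactly the classical solutions of the local theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a nonlocal scalar electrodynamics, invariant under the ordinary $U(1)$ gauge transformations, whose Euclidean stationary points are exactly those of the local Abelian Higgs model. This holds without any expansion around a background, and the action is bounded below by its value on the Higgs vacuum. Both properties can fail for the known actions quadratic in the local equations of motion. The spectrum and the tree amplitudes are the local ones, the vertices are entire, and in the Landau gauge each vertex is bounded by a Gaussian in all its momenta. Hence every Feynman diagram converges in the ultraviolet on its own, at any loop order and in any dimension, with no counterterms, tuned couplings, or measure factor.
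\end{abstract}

\maketitle

Entire form factors that add no poles in the symmetric phase of scalar electrodynamics generally add infinitely many in the broken phase \cite{Gama,Hashi}. Modesto \cite{Higgs,NLSTM} solved this problem by adding to the local action a term quadratic in the local equations of motion (EoM), with a form factor that depends on the local Hessian. Every local solution is then a nonlocal solution, and its perturbations obey the local EoM at all orders. The tree amplitudes are also the local ones \cite{Tree}. For gravity coupled to matter, such actions were later shown to be super-renormalizable by power counting. They become finite in even dimensions if extra operators, placed inside the form factor, are tuned to cancel the one-loop divergences \cite{Renorm}. A different, tree-level solution of the problem uses covariant star products \cite{Nortier}.

The equivalence proved in \cite{Higgs} concerns only perturbations of local solutions, and we show below that the same action can have an additional vacuum lying below the Higgs one. The older nonlocalization of \cite{EMKW,KW}, applied to Abelian Higgs models in \cite{Clayton,Basu}, does give a one-to-one correspondence of solutions \cite{KW} and convergent diagrams. However, it turns the gauge symmetry into a nonlocal and nonlinear one, which has to be protected by a measure factor built order by order.

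Here we construct an action with the following four properties: (i) it is invariant under the undeformed gauge transformations; (ii) its Euclidean stationary points coincide with the local ones nonperturbatively, and the Higgs vacuum is its absolute minimum; (iii) its vertices are entire, and its poles and tree amplitudes are the local ones; (iv) with the flat measure, each Feynman diagram is absolutely convergent in the ultraviolet, in any dimension $D$.

Several ingredients are borrowed. The classical elimination of auxiliary fields comes from \cite{KW} and from the classically perfect actions of \cite{Perfect}. The gradient flow \cite{Flow} was used as a gauge covariant block-spin map in \cite{GFERG}, where it defines a Wilson action for the local quantum theory. The exponential integral in the form factor goes back to \cite{Kuzmin}, although we use it with the opposite sign, and operators inside the argument of the form factor appear in \cite{Renorm}. What is new is the action (\ref{action})--(\ref{ch}) and the two theorems about it.

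We work in Euclidean signature and set the nonlocality scale $\Lambda$ to one. The fields are $\Phi=(A_\mu,\phi)$, with $\phi$ a real doublet, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product. The local action, its EoM, and its Hessian are
\begin{align}
&S_\ell=\int d^Dx\Big[\tfrac14F_{\mu\nu}^2+\tfrac12|\mathcal D_\mu\phi|^2+V\Big],\\
&E=\frac{\delta S_\ell}{\delta\Phi},\qquad \Delta=\frac{\delta E}{\delta\Phi}.
\end{align}
Here $\mathcal D_\mu=\partial_\mu+eA_\mu J$, the matrix $J$ is the rotation by $\pi/2$, and $V=\frac{\lambda}{4}(|\phi|^2-v^2)^2$ with $\lambda>0$ and $v^2=\mu^2/\lambda$. In this notation the action of \cite{Higgs} is
\begin{equation}
S_{\rm M}=S_\ell+\langle E,\mathcal F(\Delta)E\rangle,\quad
\mathcal F(z)=\frac{e^{H(z)}-1}{2z},
\label{SM}
\end{equation}
with $H$ entire and $H(0)=0$. It does not have property (ii) in general.

{\bf Proposition}. If $e^{H(-\mu^2/2)}>5/2$, then $S_{\rm M}$ has a constant solution with $E\neq0$ whose energy density is lower than that of the Higgs vacuum.

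To see this, take $A_\mu=0$ and $\phi=(\rho,0)$ with $\rho$ constant. By translation, reflection, and $U(1)$ invariance, the EoM of (\ref{SM}) reduce to $W'(\rho)=0$, where $W=V+V'^2\mathcal F(V'')$. We have $W(0)>0$ and $W(v)=0$. At $\rho^2=v^2/6$ we have $V''=-\mu^2/2$ and
\begin{equation}
W=\frac{25\mu^4}{216\lambda}\Big(\frac52-e^{H(-\mu^2/2)}\Big)<0 .
\end{equation}
Thus $W$ has a negative minimum in $0<\rho<v$, where $V'\neq0$. This proves the proposition.

The usual asymptotically polynomial form factors are built from the entire function
\begin{equation}
\Ein(z)=\int_0^z\frac{1-e^{-w}}{w}\,dw=\gamma+\ln z+\Gamma(0,z),
\label{Ein}
\end{equation}
where $\gamma$ is Euler's constant and the second form holds for ${\rm Re}\,z>0$. For $H(z)=\Ein(z^{2m})$ with $m\geq1$ we have $e^{H}\geq e^\gamma z^{2m}$ on the real axis, so the extra vacuum is present whenever $\mu^2\geq3\Lambda^2$.

Our theory is built from two auxiliary fields $\chi$ and $\eta$, a flow $f$, and two operators $C$ and $K$:
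\begin{align}
&S[\Phi]=\underset{\chi,\eta}{\rm ext}\; I[\Phi,\chi,\eta],\label{action}\\
&I=S_\ell[\chi]+\langle\eta,\Phi-f(\chi)\rangle-\tfrac12\langle\eta,C(f(\chi))\,\eta\rangle,\label{I}\\
&f(\chi)=\chi_{1/2},\quad \partial_s\chi_s=-KE(\chi_s),\quad \chi_0=\chi,\label{flow}\\
&C(\psi)=c\big(K\Delta(\psi)\big)K,\label{C}\\
&K={\rm diag}\Big[\big(1-e^{-p^2}\big)\Big(\delta_{\mu\nu}-\frac{p_\mu p_\nu}{p^2}\Big),\;1\Big],\label{K}\\
&c(z)=\frac{h(z)-e^{-z}}{z},\qquad h(z)=e^{\Ein(z)} .\label{ch}
\end{align}
The two blocks of $K$ act on the vector and scalar components. The matrix $K(p)$ and the functions $c$, $h$, and $1/h$ are entire.

The symbol ``ext'' means that $\chi$ and $\eta$ are eliminated by their own equations,
\begin{align}
\Phi&=f(\chi)+C(f(\chi))\,\eta,\label{aux1}\\
E(\chi)&=\frac{\delta}{\delta\chi}\Big[\langle\eta,f(\chi)\rangle+\tfrac12\langle\eta,C(f(\chi))\,\eta\rangle\Big].\label{aux2}
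\end{align}
Only $\Phi$ is integrated over in the quantum theory. We call a \emph{branch} any differentiable solution $(\chi[\Phi],\eta[\Phi])$ of (\ref{aux1}) and (\ref{aux2}) on an open set of fields, together with the corresponding $S$. For the nonperturbative statements we work on a flat torus, in any flux sector, and $\chi$ ranges over the fields whose flow exists up to $s=1/2$.

We first record three properties of these definitions. The first concerns $c$. For real $z$, $\Ein(z)$ has the sign of $z$, and so does $h(z)-e^{-z}$. Since $c(0)=2$, the function $c$ is positive on the whole real axis. Moreover, by (\ref{Ein}),
\begin{equation}
g(z)\equiv c(z)-e^\gamma=e^\gamma\big(e^{\Gamma(0,z)}-1\big)-\frac{e^{-z}}{z}.
\end{equation}
The bound $|\Gamma(0,z)|\leq e^{-{\rm Re}\,z}/{\rm Re}\,z$ and Cauchy's estimate then give
\begin{equation}
|g^{(r)}(z)|\leq M_r\,e^{-{\rm Re}\,z},\qquad r=0,1,2,\dots,
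\label{gbound}
\end{equation}
in any half-strip ${\rm Re}\,z\geq-b$, $|{\rm Im}\,z|\leq1$.

The second concerns $K$. Its range lies in the space
\begin{equation}
\cV=\{(\delta A_\mu,\delta\phi):\ \partial_\mu\delta A_\mu=0\},
\end{equation}
on which $K\Delta$ equals $-\partial^2$ plus an operator of first order. Thus the flow preserves the divergence of the vector field, and on the remaining components it is a semilinear heat equation. Likewise, $X=K^{1/2}\Delta K^{1/2}$ is self-adjoint and bounded below. Functions of $K\Delta$ are defined through
\begin{equation}
F(K\Delta)K=K^{1/2}F(X)K^{1/2}
\label{calculus}
\end{equation}
and $F(K\Delta)=F(0)+F_1(K\Delta)K\Delta$, where $F_1(z)=[F(z)-F(0)]/z$. Their transposes are the functions $F(\Delta K)$. In particular, $C$ is symmetric and $C\geq0$.

Since $f(\chi)-\chi\in\cV$, the part $\eta^\perp$ of $\eta$ orthogonal to $\cV$ enters (\ref{I}) only through $\langle\eta^\perp,\Phi-\chi\rangle$. It is a Lagrange multiplier for the linear constraint $\chi-\Phi\in\cV$. To compute $S$ on a slice $\Phi_*+\cV$ we may therefore take $\chi\in\Phi_*+\cV$ and $\eta\in\cV$, with $E$ and $\Delta$ projected on $\cV$.

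The third property is gauge invariance. Let $\Phi$ and $\chi$ undergo the same transformation $A_\mu\to A_\mu+\partial_\mu\theta$, $\phi\to e^{-e\theta J}\phi$, and let $\eta\to R\eta$ with $R={\rm diag}(1,e^{-e\theta J})$. Then $E\to RE$ and $\Delta\to R\Delta R^{-1}$. The operator $R$ is orthogonal and commutes with $K$. Hence the flow commutes with the transformation, $\Phi-f\to R(\Phi-f)$, and $C\to RCR^{-1}$. So $I$ is invariant, which gives (i).

{\bf Theorem 1}. The following hold for all values of $e$, $\lambda$, and $\mu/\Lambda$.

(a) Every stationary point $\Phi$ of any branch of $S$ satisfies $E(\Phi)=0$ and $S[\Phi]=S_\ell[\Phi]$.

(b) Every smooth solution $\Phi_*$ of $E=0$ is a stationary point of a locally unique smooth branch with $\chi[\Phi_*]=\Phi_*$ and $\eta[\Phi_*]=0$. The Hessian there is
\begin{equation}
S''=\Delta\,h(K\Delta)^{-1}.
\label{Hess}
\end{equation}

(c) On every branch $S\geq0$, and $S[\Phi]=0$ only if $S_\ell[\Phi]=0$.

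We start the proof with (a). Since $I$ is stationary in $\chi$ and $\eta$, on any branch we have the exact identity
\begin{equation}
\frac{\delta S}{\delta\Phi}=\eta[\Phi].
\label{EoM}
\end{equation}
At a stationary point $\eta=0$, and (\ref{aux2}) gives $E(\chi)=0$. Then $\chi$ is a fixed point of the flow, and (\ref{aux1}) gives $\Phi=f(\chi)=\chi$. Hence $E(\Phi)=0$ and $S=S_\ell$.

For (c), we insert (\ref{aux1}) in (\ref{I}) and find
\begin{equation}
S[\Phi]=S_\ell[\chi]+\tfrac12\langle\eta,C\eta\rangle\geq0 .
\end{equation}
Equality requires $C\eta=0$ and $S_\ell[\chi]=0$. In that case $\chi$ minimizes $S_\ell$, so it is fixed by the flow, and $\Phi=\chi$.

For (b), note that $(\chi,\eta)=(\Phi_*,0)$ solves the auxiliary equations at $\Phi=\Phi_*$. The derivative of $f$ at $\Phi_*$ is $U=e^{-K\Delta/2}$. With $\xi=\chi-\Phi_*$, the linearized equations with sources $j$ and $j'$ are
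\begin{equation}
U\xi+C\eta=j,\qquad \Delta\xi-U^{T}\eta=j' .
\label{linear}
\end{equation}
The operators obey $\Delta U=U^T\Delta$ and $UC=CU^T$. By (\ref{ch}) they also obey
\begin{equation}
U^2+C\Delta=h(K\Delta).
\label{key}
\end{equation}
Apply $U$ to the first equation in (\ref{linear}) and $C$ to the second, and add. Then apply $\Delta$ to the first and $U^T$ to the second, and subtract. This gives
\begin{equation}
\begin{aligned}
\xi&=h(K\Delta)^{-1}\,(Uj+Cj'),\\
\eta&=h(\Delta K)^{-1}\,(\Delta j-U^Tj'),
\end{aligned}
\label{inverse}
\end{equation}
and substitution confirms that these expressions solve (\ref{linear}). The linearized system is invertible because $h$ has no zeros, whatever zero or negative modes $\Delta$ may have.

To pass to the nonlinear equations, we restrict to the slice $\Phi_*+\cV$. Let $\cH^\nu\subset\cV$ be the Sobolev space of order $\nu>D/2+1$, and take $\Phi-\Phi_*$ and $\eta$ in $\cH^\nu$ and $\xi$ in $\cH^{\nu+2}$. Near an equilibrium, the solution of a semilinear heat equation exists up to any fixed time, depends smoothly on the initial data, and is smooth in space at positive times \cite{Henry}. By (\ref{gbound}), $C(\psi)-e^\gamma K$ is given by a convergent Cauchy integral of the resolvent of $X$ around a half-strip, so it is a smoothing operator that depends smoothly on $\psi$. Therefore (\ref{aux1}) and (\ref{aux2}) define a smooth map into $\cH^\nu\times\cH^\nu$.

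Up to compact operators, the derivative (\ref{linear}) of this map is $(\xi,\eta)\mapsto(e^\gamma\eta,(1-\partial^2)\xi)$, so it is Fredholm of index zero. It is injective by (\ref{inverse}), hence an isomorphism. The implicit function theorem gives a locally unique smooth branch, and gauge invariance extends it off the slice. By (\ref{EoM}), $\Phi_*$ is stationary, and setting $j=\delta\Phi$, $j'=0$ in (\ref{inverse}) yields (\ref{Hess}). This completes the proof.

We can compare directly with the Proposition. For any constant $\rho$ and any $\mu$, the auxiliary equations are solved by minimizing the coercive function
\begin{equation}
V(\chi)+\frac{[\rho-f(\chi)]^2}{2\,c\big(V''(f(\chi))\big)}
\label{constant}
\end{equation}
over real constants $\chi$. The resulting potential is defined for all $\rho$ and is non-negative. At any of its local minima, (\ref{constant}) is also locally minimal in $\rho$ at fixed $\chi$, so $\eta=0$ and $V'(\rho)=0$. The extra vacuum is gone.

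The relation between $S$ and $S_{\rm M}$ follows from a formal expansion in powers of $E=E(\Phi)$. Let $G(z)=(1-e^{-z/2})/z$. To first order in $E$ and $\xi=\chi-\Phi$, the flow gives $f(\chi)=\Phi+U\xi-G(K\Delta)KE$. The auxiliary equations become (\ref{linear}) with $j=G(K\Delta)KE$ and $j'=-E$, and the extremum is $S_\ell+\frac12\langle E,\xi\rangle+\frac12\langle\eta,j\rangle$. Using (\ref{inverse}) and $(1+e^{-z/2})G-c=(1-h)/z$, we obtain
\begin{equation}
S=S_\ell+\langle E,\mathcal F(K\Delta)KE\rangle+O(E^3),
\end{equation}
with $H=-\Ein$. Thus (\ref{action}) completes an action of the type (\ref{SM}) to all orders in $E$.

We now turn to the spectrum. Around a constant vacuum $\Phi_0$, we call \emph{kernel} a Taylor coefficient of a functional in momentum space, with the momentum-conserving delta function removed. All the kernels of $S$ are entire in the momenta, before any gauge fixing. Indeed, $K\Delta(\Phi_0)$ is an entire matrix function of $p$. The kernels of $f$ are integrals of entire functions over bounded ranges of flow time. Those of $C$ are Cauchy integrals of $c$ times products of resolvents, on a contour that can be kept fixed for complex momenta in any bounded set. Finally, the auxiliary equations are solved order by order with (\ref{inverse}), which is entire. The Feynman rules therefore continue uniquely to Minkowski signature.

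The proof of Theorem 1(a) applies unchanged to formal power series in the perturbations. Conversely, $(\chi,\eta)=(\Phi,0)$ solves the auxiliary equations for any such series with $E(\Phi)=0$. We thus recover the all-order perturbative equivalence of \cite{Higgs}, in either signature. In particular, the vacuum $\phi=0$ carries a massless vector and two scalars of squared mass $-\mu^2$.

In the Higgs vacuum we write $\phi=(v+\sigma,\pi)$ and choose the Landau gauge $\partial_\mu A_\mu=0$. This is the slice $\Phi_0+\cV$, and its Faddeev--Popov determinant is a constant. The mixing term $evA_\mu\partial_\mu\pi$ drops out, so $Z=K\Delta(\Phi_0)$ is diagonal on $\cV$, with eigenvalues
\begin{equation}
\begin{gathered}
z_A=(1-e^{-p^2})(p^2+e^2v^2),\\
z_\sigma=p^2+2\mu^2,\qquad z_\pi=p^2 .
\end{gathered}
\label{eigen}
\end{equation}
For real $p$ they are all at least $\max(0,p^2-1)$. By (\ref{Hess}), the propagators are
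\begin{equation}
\begin{gathered}
G_{\mu\nu}=\frac{h(z_A)}{p^2+e^2v^2}\Big(\delta_{\mu\nu}-\frac{p_\mu p_\nu}{p^2}\Big),\\
G_\sigma=\frac{h(z_\sigma)}{p^2+2\mu^2},\qquad G_\pi=\frac{h(z_\pi)}{p^2}.
\end{gathered}
\label{prop}
\end{equation}
Since $h(0)=1$, the poles and residues are the local ones. Tree amplitudes are obtained by amputating the perturbative solutions on shell \cite{Tree}, so they too are the local ones. This establishes (iii).

The propagators (\ref{prop}) are bounded but do not decay at large momentum, so convergence must come from the vertices. This is the reason for the choices (\ref{K}) and (\ref{ch}). At large momentum $C$ approaches $e^\gamma K$, which is gauge covariant and yet independent of the fields, and the hard modes become free. In the estimates below, $M$, $d$, and $a>0$ denote constants that may depend on the order of the expansion and on the parameters, but not on the momenta. For a list of real momenta $k=(k_1,\dots,k_n)$ we write $|k|^2=\sum_ik_i^2$.

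{\bf Theorem 2}. In the Landau gauge around the Higgs vacuum, for any $D$, every vertex of $S$ with $n\geq3$ legs satisfies
\begin{equation}
|S^{(n)}(p_1,\dots,p_n)|\leq M\,e^{-a|p|^2}.
\label{main}
\end{equation}
Consequently, with the infrared regulator $G_\pi\to h(z_\pi)/(p^2+\epsilon)$, $\epsilon>0$, every Euclidean Feynman integral converges absolutely.

The proof estimates first the flow, then the functional $I$, and finally the solution of the auxiliary equations. Let $y(s)=\chi_s-\Phi_0$ and $\xi=y(0)$. The flow equation is equivalent to
\begin{equation}
y(s)=e^{-sZ}\xi-\int_0^s ds'\,e^{-(s-s')Z}KE_{\rm nl}(y(s')),
\label{Duhamel}
\end{equation}
where $E_{\rm nl}$ is a finite sum of monomials of degree at least two in $y$, each with at most one derivative. We claim that for $0\leq s\leq1/2$ the kernel of $y$ of order $n$ in $\xi$ obeys
\begin{equation}
|y_n(s;k)|\leq M(1+|k|)^{n-1}e^{-sP^2/n},\quad P=\sum_ik_i .
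\label{flowbound}
\end{equation}
For $n=1$ this follows from $\|e^{-sZ(p)}\|\leq e^{s}e^{-sp^2}$. For $n>1$, each term in the integral contains $m\geq2$ kernels of lower orders $n_i$ and total momenta $P_i$, with $\sum n_i=n$ and $\sum P_i=P$. The power of $1+|k|$ is at most $n-m+1\leq n-1$. The Cauchy--Schwarz inequality gives
\begin{equation}
(s-s')P^2+s'\sum_i\frac{P_i^2}{n_i}\geq\frac{sP^2}{n},
\end{equation}
and (\ref{flowbound}) follows by induction.

Next, set $u=\Phi-\Phi_0$ and $\psi=f(\chi)$, and write
\begin{align}
I&=S_\ell[\chi]+\langle\eta,u\rangle-\tfrac12e^\gamma\langle\eta,K\eta\rangle-N,\label{split}\\
N&=\langle\eta,\psi-\Phi_0\rangle+\tfrac12\langle\eta,g(K\Delta(\psi))K\eta\rangle .\label{N}
\end{align}
We claim that every kernel of $N$, with momenta $k$ on the $\xi$ legs and $q$ on the $\eta$ legs, is bounded by
\begin{equation}
M(1+|k|)^d\,e^{-a|q|^2}.
\label{Nbound}
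\end{equation}
For the first term of (\ref{N}), this is (\ref{flowbound}) at $s=1/2$. For the second, write $K\Delta(\psi)=Z+Y$. Here $Y$ is $K$ times a first-order differential operator whose coefficients are polynomials, without constant term, in $\psi-\Phi_0$ and its derivatives. Expanding the resolvent in Cauchy's formula, we find that the term of order $r$ in $Y$ of $g(Z+Y)$ has the kernel
\begin{equation}
\sum g[z_0,\dots,z_r]\;\Pi_0Y\Pi_1\cdots Y\Pi_r .
\label{divided}
\end{equation}
The $Q_i$ below are the momenta flowing along this chain. The sum runs over the eigenvalues $z_i$ of $Z(Q_i)$, with orthogonal projectors $\Pi_i$, and $g[\cdots]$ is the divided difference. The momenta $Q_0$ and $Q_r$ are those of the two $\eta$ legs, up to sign.

By the mean value theorem, $g[z_0,\dots,z_r]=g^{(r)}(\zeta)/r!$ for some $\zeta\geq\min_iz_i$. Hence (\ref{gbound}) and (\ref{eigen}) give
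\begin{equation}
|g[z_0,\dots,z_r]|\leq M\exp\big(-\min_iQ_i^2\big).
\end{equation}
Suppose that the factors $Y$ contain $l$ fields $\psi-\Phi_0$ in total, with momenta $P_1,\dots,P_l$. At order $n$ in $\xi$ there are finitely many such terms, and by (\ref{flowbound}) these fields supply a polynomial in $|k|$ times $\exp(-\sum_jP_j^2/2n)$. Any two of the $Q_i$ differ by a partial sum of the $P_j$, so
\begin{equation}
\max_iQ_i^2\leq(l+1)\Big(\min_iQ_i^2+\sum_jP_j^2\Big).
\end{equation}
The product of the two exponentials is therefore bounded by a Gaussian in all the $Q_i$ and $P_j$. After lowering $a$, this Gaussian absorbs the powers of momenta in the factors $Y$, which proves (\ref{Nbound}). The kernels of $S_\ell[\chi]$ are polynomials and have no $\eta$ legs, so they satisfy the same bound. By (\ref{split}), so does every kernel of $I$ with three or more legs.

Finally, we solve the auxiliary equations in powers of $u$, and call $\xi_n$ and $\eta_n$ the kernels of order $n$. We say that a kernel is Gaussian if it is bounded by $Me^{-a|p|^2}$, where $p$ lists the momenta of its $u$ legs. At first order, (\ref{inverse}) gives
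\begin{equation}
\xi_1=h(Z)^{-1}e^{-Z/2},\qquad \eta_1=\Delta(\Phi_0)\,h(Z)^{-1}.
\end{equation}
We have $h(z)\geq\max(1,e^\gamma z)$ for $z\geq0$, and $c$ is bounded there. Thus $\xi_1$ is Gaussian, while $\eta_1$ and all the other operators in (\ref{inverse}) are bounded.

Let $n\geq2$, and assume that all $\xi_m$ with $m<n$ and all $\eta_m$ with $2\leq m<n$ are Gaussian. The pair $(\xi_n,\eta_n)$ solves (\ref{linear}), with sources that are finite sums of terms of one kind. Each term is a kernel of $I$ with at least three legs, one left open and the others attached to kernels $\xi_m$ or $\eta_m$ with $m<n$. Consider the momentum $p_i$ of any $u$ leg. If it enters through some $\xi_m$, or through some $\eta_m$ with $m\geq2$, it is damped by the induction hypothesis. If it enters through $\eta_1$, it is one of the momenta $q$ in (\ref{Nbound}), and it is damped by that bound. The remaining factor $(1+|k|)^d$, which may include the momentum of the open leg, grows at most polynomially in $|p|$. The sources are therefore Gaussian, and by (\ref{inverse}) so are $\xi_n$ and $\eta_n$.

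By (\ref{EoM}), $S^{(n+1)}$ is proportional to $\eta_n$. Momentum conservation gives $p_{n+1}^2\leq n\sum_{i\leq n}p_i^2$, and (\ref{main}) follows. In a Feynman diagram every internal line ends on a vertex, and the regulated propagators are bounded. The integrand is thus bounded by a Gaussian in all the line momenta, hence in all the loop momenta. This completes the proof of Theorem 2 and of (iv).

The proof does not use the renormalizability of the local model. It holds for any polynomial potential $V(|\phi|^2)$ expanded around a minimum. It also provides finite composite operators. The covariant field $\psi[\Phi]=f(\chi[\Phi])$ equals $\Phi$ on shell, and all its kernels are Gaussian, including the linear one, by (\ref{flowbound}) and the bounds on $\xi_n$. Correlators of local polynomials in $\psi$ and its derivatives are therefore ultraviolet finite at all orders.

At one loop the result has a closed form. On a stable solution, with zero modes omitted, (\ref{calculus}) and (\ref{Hess}) give $S''=K^{-1/2}Xh(X)^{-1}K^{-1/2}$, and (\ref{Ein}) gives $\ln[z/h(z)]=-\gamma-\Gamma(0,z)$. Dropping field-independent constants and restoring $\Lambda$, we find
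\begin{equation}
\frac12\Tr\ln S''=-\frac12\int_{\Lambda^{-2}}^\infty\frac{d\tau}{\tau}\,\Tr e^{-\tau X}.
\end{equation}
This is the determinant of $X$ with Schwinger's proper-time cutoff \cite{Schwinger}. Here the cutoff follows from a gauge invariant classical action, which also fixes all the higher loops. A different multiloop extension of the proper-time cutoff, for scalar fields, was proposed in \cite{Bakr}.

{\it Conclusions ---} The action (\ref{action}) keeps the Higgs mechanism and the ordinary gauge symmetry of scalar electrodynamics, and it strengthens the result of \cite{Higgs} in two ways. The equivalence of the classical solutions is exact, so no extra vacuum appears for any value of $\mu/\Lambda$. Finiteness holds diagram by diagram in every dimension, without the cancellations of \cite{Renorm} or the deformed symmetry and measure factor of \cite{EMKW,KW}.

Some limits should be stated. The action is defined implicitly, and we have not shown that the auxiliary equations have exactly one solution for every $\Phi$. Parts (a) and (c) of Theorem 1 hold on all branches, and perturbation theory uses only the unique branch through the vacuum. The nonperturbative statements are Euclidean. The infrared behavior of the massless Landau-gauge propagator is that of the local theory and has not been studied. Entire vertices, local poles, and gauge invariance are the inputs of the usual Cutkosky arguments \cite{KW,Cutkosky}, but we have not given a separate proof of unitarity at loop level. Finally, the proof of finiteness needs a field-independent, covariant, transverse $K$, so it does not extend as it stands to non-Abelian groups.

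\begin{thebibliography}{99}

\bibitem{Gama} F.~S.~Gama, J.~R.~Nascimento, A.~Yu.~Petrov and P.~J.~Porfirio, ``Spontaneous symmetry breaking in the nonlocal scalar QED,'' arXiv:1804.04456.

\bibitem{Hashi} M.~N.~Hashi, H.~Isono, T.~Noumi, G.~Shiu and P.~Soler, ``Higgs mechanism in nonlocal field theories,'' arXiv:1805.02676.

\bibitem{Higgs} L.~Modesto, ``The Higgs mechanism in nonlocal field theory,'' arXiv:2103.05536.

\bibitem{NLSTM} L.~Modesto, ``Nonlocal spacetime-matter,'' arXiv:2103.04936.

\bibitem{Tree} L.~Modesto and G.~Calcagni, ``Tree-level scattering amplitudes in nonlocal field theories,'' arXiv:2107.04558.

\bibitem{Renorm} G.~Calcagni, B.~L.~Giacchini, L.~Modesto, T.~de Paula Netto and L.~Rachwa\l, ``Renormalizability of nonlocal quantum gravity coupled to matter,'' arXiv:2306.09416.

\bibitem{Nortier} P.~Chattopadhyay and F.~Nortier, ``Ghost-free electroweak symmetry breaking with weakly nonlocal interactions,'' arXiv:2311.08311.

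\bibitem{EMKW} D.~Evens, J.~W.~Moffat, G.~Kleppe and R.~P.~Woodard, Phys.\ Rev.\ D {\bf 43}, 499 (1991).

\bibitem{KW} G.~Kleppe and R.~P.~Woodard, ``Nonlocal Yang-Mills,'' Nucl.\ Phys.\ B {\bf 388}, 81 (1992), hep-th/9203016.

\bibitem{Clayton} M.~A.~Clayton, ``Nonlocal regularization of abelian models with spontaneous symmetry breaking,'' hep-th/0106025.

\bibitem{Basu} A.~Basu and S.~D.~Joglekar, ``Nonlocal regularization and spontaneously broken abelian gauge theories for an arbitrary gauge parameter,'' hep-th/0102171.

\bibitem{Perfect} P.~Hasenfratz and F.~Niedermayer, ``Perfect lattice action for asymptotically free theories,'' Nucl.\ Phys.\ B {\bf 414}, 785 (1994).

\bibitem{Flow} R.~Narayanan and H.~Neuberger, hep-th/0601210; M.~L\"uscher, arXiv:1006.4518; M.~L\"uscher and P.~Weisz, arXiv:1101.0963.

\bibitem{GFERG} H.~Sonoda and H.~Suzuki, ``Gradient flow exact renormalization group,'' arXiv:2012.03568; J.~Haruna and M.~Yamada, ``Gradient flow exact renormalization group for scalar quantum electrodynamics,'' arXiv:2312.15673.

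\bibitem{Kuzmin} Yu.~V.~Kuz'min, Sov.\ J.\ Nucl.\ Phys.\ {\bf 50}, 1011 (1989); E.~T.~Tomboulis, hep-th/9702146.

\bibitem{Henry} D.~Henry, {\it Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Mathematics 840 (Springer, 1981), Ch.~3.

\bibitem{Schwinger} J.~Schwinger, Phys.\ Rev.\ {\bf 82}, 664 (1951).

\bibitem{Bakr} M.~Bakr and T.~Zhang, ``Scalar finite-proper-time field theory as a complete-history spectral calculus,'' arXiv:2608.11721.

\bibitem{Cutkosky} R.~Pius and A.~Sen, arXiv:1604.01783; F.~Briscese and L.~Modesto, arXiv:1803.08827.

\end{thebibliography}

\end{document}
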